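\documentclass[reqno]{amsart}
\usepackage[left=2.5cm, right=2.5cm, bottom=2.5cm]{geometry}
\usepackage{amssymb,amsmath,hyperref}

\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\FF{\mathfrak{F}}
\renewcommand{\d}{\text{\rm d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Close pairs and long averages of form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Das, Ismoilov, and Ramos that bounds long averages of a form factor in terms of a Fourier optimization constant. The proof rests on one observation: up to a bounded error, the primitive of the form factor depends only on very close pairs of points. Both bounds follow at once, uniformly in the interval. In a separate argument, we also shorten the computation that makes these bounds explicit.
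\end{abstract}

\maketitle

\section{Introduction}
Montgomery \cite{M1973} encoded the differences between ordinates of zeros of the Riemann zeta function in a form factor $F(\alpha)$, which he evaluated for $|\alpha|<1$ under the Riemann hypothesis. By work of Goldston \cite{G}, the pair correlation conjecture amounts to saying that $F$ has asymptotic mean $1$ on every interval beyond that range. Bounds for these means were obtained in \cite{G2, GG, CCChiM}, and then sharpened for long intervals by Carneiro, Milinovich, and Ramos \cite{CMR}.

Das, Ismoilov, and Ramos \cite[Theorem 1]{DIR} carried the result of \cite{CMR} over to every sequence obeying two axioms. The aim of this note is to prove their theorem more simply. The whole proof is in \S\ref{sec:main}, and uses nothing deeper than Fourier inversion and bounded convergence. Sections \ref{sec:rkhs} and \ref{sec:computing} play no part in it; they recover the explicit form of the bounds \cite[Corollary 7]{DIR}.

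\subsubsection*{Notation}
We write $\widehat f(\alpha)=\int_\R e^{-2\pi i\alpha x}f(x)\,\d x$, and similarly for measures. We put $x_+=\max\{x,0\}$ and
\[
s_0:=\min_{x\in\R}\frac{\sin x}{x}=-0.217\ldots.
\]
Quotients of this kind are defined at $x=0$ by continuity. For $a>0$, the Fej\'er kernel and its transform are
\[
k_a(x):=\Big(\frac{\sin\pi ax}{\pi ax}\Big)^2,\qquad \widehat{k_a}(\alpha)=\frac1a\Big(1-\frac{|\alpha|}{a}\Big)_+ .
\]
Thus $0\le k_a\le k_a(0)=1$, and $\widehat{k_a}$ is an even probability density on $[-a,a]$.

\subsection{The axioms}
We work in the setting of \cite{DIR}. For each large $T$, let $\Gamma(T)=(\gamma_n(T))$ be a real sequence with finitely many terms in $(0,T]$. Repetitions are allowed and are always counted.

\smallbreak
\noindent\textit{Assumption 1} (A1). For some $\lambda>0$,
\[
\liminf_{T\to\infty}\Big(\frac{\lambda T}{2\pi}\log T\Big)^{-1}\#\{n:\gamma_n(T)\in(0,T]\}=1.
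\]
\smallbreak

With $w(u)=4/(4+u^2)$, the form factor of $\Gamma$ is
\[
\FF_\Gamma(\alpha,T):=\Big(\frac{\lambda T}{2\pi}\log T\Big)^{-1}\sum_{\gamma,\gamma'\in(0,T]\cap\Gamma(T)}T^{i\lambda\alpha(\gamma-\gamma')}\,w(\gamma-\gamma').
\]
It is even in $\alpha$. It is also non-negative, since the double sum equals $2\pi\int_\R e^{-4\pi|t|}\big|\sum_\gamma T^{i\lambda\alpha\gamma}e^{2\pi i\gamma t}\big|^2\,\d t$.

\smallbreak
\noindent\textit{Assumption 2} (A2). For some $\Delta>0$ and some finite Borel measure $\nu$,
\[
\lim_{T\to\infty}\int_\R\varphi(\alpha)\,\FF_\Gamma(\alpha,T)\,\d\alpha=\int_\R\varphi\,\d\nu\qquad\text{for all }\varphi\in C_c((-\Delta,\Delta)).
\]

\subsection{Bounds for long averages}
Let $\A_\Delta$ be the Cohn--Elkies class \cite{CE}. Its members are the even, continuous functions $g\ge0$ with $g,\widehat g\in L^1(\R)$ and $\widehat g(\alpha)\le0$ for $|\alpha|>\Delta$. The extremal problem (EP1) of \cite{DIR} defines the constant
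\[
\mathbf C_\nu:=\inf_{\substack{g\in\A_\Delta\\ g(0)>0}}\frac{\Phi_\nu(g)}{g(0)},\qquad\text{where}\qquad\Phi_\nu(g):=\int_{(-\Delta,\Delta)}\widehat g\,\d\nu .
\]
Since $k_\Delta\in\A_\Delta$, we have $\mathbf C_\nu<\infty$. The main result is the following.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2), and let $\eps>0$. There are constants $E$ and $T_1$ such that
\begin{equation}\label{eq:main}
1+s_0(\mathbf C_\nu-1)-\eps-\frac{E(1+b)}{\ell}\ \le\ \frac1\ell\int_b^{b+\ell}\FF_\Gamma(\alpha,T)\,\d\alpha\ \le\ \mathbf C_\nu+\eps+\frac E\ell
\end{equation}
for all $T\ge T_1$, $b\ge0$ and $\ell>0$.
\end{theorem}

Apply this with $\eps/2$ in place of $\eps$. For large $T$, the average is less than $\mathbf C_\nu+\eps$ once $\ell>2E/\eps$, and greater than $1+s_0(\mathbf C_\nu-1)-\eps$ once $\ell>2E(1+b)/\eps$. This is \cite[Theorem 1]{DIR}, with its thresholds $\ell_0(\eps)$ and $\ell_0(b,\eps)$. In \eqref{eq:main}, moreover, $b$ and $\ell$ may vary with $T$.

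\begin{remark}
In \cite{DIR} the integral defining $\Phi_\nu$ is written $\int_{-\Delta}^{\Delta}$. Assumption (A2) does not determine the mass of $\nu$ at $\pm\Delta$, and counting large atoms there would make $\mathbf C_\nu$ negative. Under (A2) the endpoints must therefore be left out. If (A2) is instead understood as convergence against all continuous functions on $[-\Delta,\Delta]$, they may be included. Our proof covers that reading too: in Step 1 below, take $r=1$ and let $\varphi_r$ be the indicator of $[-\Delta,\Delta]$.
\end{remark}

The proofs in \cite[\S2]{CMR} and \cite[\S2.1]{DIR} convolve the indicator of an interval with $\widehat g$, for a nearly optimal $g\in\A_\Delta$. As $\widehat g$ may have unbounded support and may change sign, one first reduces to bandlimited $g$, and then obtains a majorant and a minorant that are valid only away from the ends of the interval. The ends are controlled by an estimate of Goldston. Each bound requires its own computation with the double sum, and the lower one is finally transferred from a symmetric interval.

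We never convolve with $\widehat g$. The function $g$ is used once, to count close pairs. A single formula, \eqref{eq:key} below, then expresses the primitive of $\FF_\Gamma$ through those pairs, and both bounds are read off from it. No bandlimited approximation, exceptional sets or quoted estimates are needed.

Several ingredients are borrowed. Counting close pairs with a non-negative test function goes back to \cite{M1973}, the Cohn--Elkies class was brought to this subject in \cite{CGL}, and the dilation in Step 1 is taken from \cite{DIR}. Separating the diagonal is an idea of Goldston \cite{G2}, and the use of $s_0$ is due to Carneiro, Chandee, Chirre, and Milinovich \cite{CCChiM}. Comparing a monotone function with its smoothing is a classical device (cf.\ \cite{E}), as is recovering the mass of a measure at the origin from the mean of its Fourier transform. What we contribute is the route through \eqref{eq:key}.

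One more line gives the universal lower bound \cite[Theorem 2]{DIR}, with the test function used there.

\begin{theorem}\label{thm:half}
Theorem \ref{thm:main} remains true with $\frac12$ in place of $1+s_0(\mathbf C_\nu-1)$.
\end{theorem}

\subsection{Reproducing kernels and explicit bounds}
The measures that occur in the applications of \cite{DIR} are supported in $[-\Delta,\Delta]$ and have the form
\begin{equation}\label{eq:nu}
\d\nu(\alpha)=c_1\boldsymbol\delta(\alpha)+c_2|\alpha|e^{-c_3|\alpha|}\,\d\alpha,\qquad c_1>0,\quad c_2,c_3\ge0,\quad \frac{c_2}{c_1}\Delta^2<\sqrt6,
\end{equation}
where $\boldsymbol\delta$ is the Dirac mass at $0$. The last condition is weaker than the condition $\frac{c_2}{c_1}\Delta^2\le\frac53$ imposed there. Let $\mathcal H_\nu$ be the set of entire functions of exponential type at most $\pi\Delta$ for which $\|f\|_\nu^2:=\int_\R|f|^2\,\widehat\nu\,\d x$ is finite. Let $PW(\pi\Delta)$ be the Paley--Wiener space, defined in the same way with weight $1$. The next result corresponds to \cite[Theorem 3 and Lemma 4]{DIR}.

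\begin{theorem}\label{thm:rkhs}
For $\nu$ as in \eqref{eq:nu}, we have $\mathcal H_\nu=PW(\pi\Delta)$ with equivalent norms. The reproducing kernel $K_\nu$ of $\mathcal H_\nu$ satisfies $\mathbf C_\nu\le1/K_\nu(0,0)$.
\end{theorem}

If $c_2=0$, then $K_\nu(0,0)=\Delta/c_1$. For the other cases, put $I=[-\frac\Delta2,\frac\Delta2]$ and
\begin{gather*}
P(\eta):=c_1(\eta^2-c_3^2)^2+2c_2(\eta^2+c_3^2),\qquad \kappa:=\frac{c_3^2}{2c_2+c_1c_3^2},\\
A(\eta):=1+\frac{c_2}{c_1}\int_I\cosh(\eta\alpha)\,|\alpha|e^{-c_3|\alpha|}\,\d\alpha,\qquad
B(\eta):=\eta^2-c_3^2+\frac{2c_2}{c_1}-\frac{2c_2c_3}{c_1}\int_I\cosh(\eta\alpha)\,e^{-c_3|\alpha|}\,\d\alpha .
\end{gather*}

\begin{theorem}\label{thm:k00}
Let $\nu$ be as in \eqref{eq:nu}, with $c_2>0$.

\smallskip
\noindent{\rm(i)} If $c_3=0$, then
\[
\frac1{K_\nu(0,0)}=\sqrt{\frac{c_1c_2}{2}}\,\cot\Big(\Delta\sqrt{\frac{c_2}{2c_1}}\Big)+\frac{c_2\Delta}{2}.
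\]
{\rm(ii)} If $c_3>0$ and $c_2\ne4c_1c_3^2$, let $\pm\eta_1,\pm\eta_2$ be the roots of $P$. The system
\begin{equation}\label{eq:system}
\kappa A(0)+t_1A(\eta_1)+t_2A(\eta_2)=\frac1{c_1},\qquad
\kappa B(0)+t_1B(\eta_1)+t_2B(\eta_2)=-\frac{c_3^2}{c_1}
\end{equation}
has a unique solution $(t_1,t_2)$, and
\[
K_\nu(0,0)=\kappa\Delta+\sum_{j=1}^2\frac{2t_j}{\eta_j}\sinh\frac{\eta_j\Delta}{2}.
\]
The value when $c_2=4c_1c_3^2$ is obtained by continuity in $c_3$.
\end{theorem}

After solving \eqref{eq:system} by Cramer's rule, these are the formulas of \cite[Theorems 5 and 6]{DIR}.\footnote{The sign of the integral in $B$ is the one in the appendix of \cite{DIR}. The introduction there prints the opposite sign.} The case $c_1=c_2=\Delta=1$ of (i) is the constant of Montgomery and Taylor \cite{M2}; see also \cite{CCLM}. The appendix of \cite{DIR} shows by case-by-case estimates that the determinant of \eqref{eq:system} is not zero. Here this follows from the injectivity of an operator.

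Since $s_0<0$, the four theorems combine to give \cite[Corollary 7]{DIR}.

\begin{corollary}\label{cor}
Assume (A1) and (A2), with $\nu$ as in \eqref{eq:nu}, and let $\eps>0$. There are constants $E$ and $T_1$ such that
\[
\max\Big\{\frac12,\ 1+s_0\Big(\frac1{K_\nu(0,0)}-1\Big)\Big\}-\eps-\frac{E(1+b)}{\ell}\le\frac1\ell\int_b^{b+\ell}\FF_\Gamma(\alpha,T)\,\d\alpha\le\frac1{K_\nu(0,0)}+\eps+\frac E\ell
\]
for all $T\ge T_1$, $b\ge0$ and $\ell>0$, with $K_\nu(0,0)$ as evaluated above.
\end{corollary}

For the applications to the Selberg class, to Dedekind zeta functions, and to the real and imaginary parts of $\zeta$, we refer to \cite[\S1.6]{DIR}. Some of these use a window other than $(0,T]$, which makes no difference below.

\section{Bounds via Close Pairs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
Write $\FF(\alpha)=\FF_\Gamma(\alpha,T)$. For each pair $(\gamma,\gamma')$ in the definition of $\FF$, place the mass $(\frac{\lambda T}{2\pi}\log T)^{-1}w(\gamma-\gamma')$ at the point $(\gamma-\gamma')\frac{\lambda\log T}{2\pi}$. This defines an even, non-negative, finitely supported measure $\mu=\mu_T$, and
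\begin{equation}\label{eq:inv}
\FF(\alpha)=\int_\R\cos(2\pi\alpha x)\,\d\mu(x),\qquad\int_\R h\,\d\mu=\int_\R\widehat h\,\FF\,\d\alpha
\end{equation}
for continuous $h$ with $h,\widehat h\in L^1(\R)$. The diagonal pairs and (A1) give
\begin{equation}\label{eq:diag}
\liminf_{T\to\infty}\mu(\{0\})\ge1 .
\end{equation}

\smallskip
\noindent\emph{Step 1: Counting close pairs.} Let $C>\mathbf C_\nu$. We show that there is a $\delta>0$ such that, for all large $T$,
\begin{equation}\label{eq:close}
\mu([-\delta,\delta])\le C .
\end{equation}
By homogeneity, there is a $g\in\A_\Delta$ with $g(0)>1$ and $\Phi_\nu(g)<C$. For $\frac12<r<1$, put $g_r(x)=g(rx)$, and take $\varphi_r\in C_c((-\Delta,\Delta))$ with $0\le\varphi_r\le1$ and $\varphi_r=1$ on $[-r\Delta,r\Delta]$. Outside this interval $\widehat{g_r}(\alpha)=r^{-1}\widehat g(\alpha/r)\le0$, so $\widehat{g_r}\le\varphi_r\widehat{g_r}$ everywhere. By bounded convergence, $\int\varphi_r\widehat{g_r}\,\d\nu\to\Phi_\nu(g)$ as $r\to1$. Fix $r$ so that this integral is less than $C$, and then $\delta$ so that $g_r\ge1$ on $[-\delta,\delta]$. By \eqref{eq:inv} and (A2),
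\[
\mu([-\delta,\delta])\le\int g_r\,\d\mu=\int\widehat{g_r}\,\FF\,\d\alpha\le\int\varphi_r\widehat{g_r}\,\FF\,\d\alpha\ \xrightarrow[T\to\infty]{}\ \int\varphi_r\widehat{g_r}\,\d\nu<C,
\]
which proves \eqref{eq:close}. Comparing with \eqref{eq:diag}, we see that $\mathbf C_\nu\ge1$. From now on, $C=\mathbf C_\nu+\eps$.

\smallskip
\noindent\emph{Step 2: Only close pairs matter.} Let $a=\Delta/2$. By (A2), $\int k_a\,\d\mu=\int\widehat{k_a}\,\FF\,\d\alpha$ converges as $T\to\infty$, so it is at most a constant $M$ for large $T$. Consider the primitive of $\FF$ and its smoothing:
\[
N(\beta):=\int_0^\beta\FF\,\d\alpha=\int_\R\frac{\sin2\pi\beta x}{2\pi x}\,\d\mu(x),\qquad
N_a(\beta):=(N*\widehat{k_a})(\beta)=\int_\R\frac{\sin2\pi\beta x}{2\pi x}\,k_a(x)\,\d\mu(x).
\]
Since $N$ is non-decreasing, $N_a(\beta-a)\le N(\beta)\le N_a(\beta+a)$. Since $|N_a'|\le M$, it follows that $|N-N_a|\le aM$. The range $|x|>\delta$ contributes at most $M/(2\pi\delta)$ to $N_a$ in absolute value. Hence, with $E_0=aM+M/(2\pi\delta)$, we have for all $\beta\in\R$
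\begin{equation}\label{eq:key}
|N(\beta)-H(\beta)|\le E_0,\qquad\text{where}\qquad H(\beta):=\int_{[-\delta,\delta]}\frac{\sin2\pi\beta x}{2\pi x}\,k_a(x)\,\d\mu(x).
\end{equation}

\smallskip
\noindent\emph{Step 3: The two bounds.} Take $T_1$ so that \eqref{eq:close}, \eqref{eq:key} and $\mu(\{0\})\ge1-\eps/2$ hold for $T\ge T_1$. By \eqref{eq:close} we have $|H'|\le C$, so
\[
\int_b^{b+\ell}\FF\,\d\alpha=N(b+\ell)-N(b)\le C\ell+2E_0 .
\]
The integrand in $H(\ell)$ equals $\ell$ at $x=0$ and is at least $s_0\ell$ elsewhere. As $-\frac13<s_0<0$, this gives
\[
H(\ell)\ge\ell\,\big\{(1-s_0)\,\mu(\{0\})+s_0C\big\}\ge\ell\,\big\{1+s_0(\mathbf C_\nu-1)-\eps\big\}.
\]
Finally, $H(b)\le Cb$, so
\[
\int_b^{b+\ell}\FF\,\d\alpha\ge N(\ell)-N(b)\ge H(\ell)-Cb-2E_0 .
\]
Thus \eqref{eq:main} holds with $E=C+2E_0$. \qed

\subsection{Proof of Theorem \ref{thm:half}}
In the last display, keep the bound $N(b)\le Cb+E_0$ and use
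\[
N(\ell)=\frac12\int_{-\ell}^{\ell}\FF\,\d\alpha\ge\frac\ell2\int\widehat{k_\ell}\,\FF\,\d\alpha=\frac\ell2\int k_\ell\,\d\mu\ge\frac\ell2\,\mu(\{0\})\ge\ell\Big(\frac12-\eps\Big).
\]
This gives the claim with the same $E$ and $T_1$. \qed

\section{The Space \texorpdfstring{$\mathcal H_\nu$}{Hnu}}\label{sec:rkhs}

\subsection{Proof of Theorem \ref{thm:rkhs}}
We follow the operator approach of Iwaniec, Luo, and Sarnak \cite[Appendix A]{ILS}. The resulting integral equation is also the starting point of \cite[\S4]{DIR}. On $L^2(I)$, define
\[
(Su)(\xi):=c_1u(\xi)+c_2\int_I|\xi-\alpha|\,e^{-c_3|\xi-\alpha|}\,u(\alpha)\,\d\alpha .
\]
This operator is self-adjoint, and the Hilbert--Schmidt bound gives
\[
\|S-c_1\|\le c_2\Big(\int_I\int_I(\xi-\alpha)^2\,\d\xi\,\d\alpha\Big)^{1/2}=\frac{c_2\Delta^2}{\sqrt6}<c_1 .
\]
So $S$ is positive and invertible.

The weight $\widehat\nu$ is real and continuous, and it tends to $c_1>0$ at infinity by the Riemann--Lebesgue lemma. Hence $\mathcal H_\nu=PW(\pi\Delta)$ as sets. By the Paley--Wiener theorem, $f\mapsto\widehat f$ maps this set onto $L^2(I)$. The Fourier transform of $|f|^2$ is the autocorrelation of $\widehat f$, so
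\[
\|f\|_\nu^2=\int\!\!\int\widehat f(\xi+\alpha)\,\overline{\widehat f(\xi)}\,\d\xi\,\d\nu(\alpha)=\langle S\widehat f,\widehat f\,\rangle_{L^2(I)} .
\]
Therefore $\|f\|_\nu^2$ lies between $(c_1\pm c_2\Delta^2/\sqrt6)\|f\|_{L^2(\R)}^2$, and $\mathcal H_\nu$ is a reproducing kernel Hilbert space.

Let $u_0=S^{-1}1$, which is real and even by uniqueness. For $f\in\mathcal H_\nu$ we have $f(0)=\langle\widehat f,1\rangle=\langle S\widehat f,u_0\rangle$. Thus $u_0$ is the Fourier transform of $K_\nu(0,\cdot)$, and
\begin{equation}\label{eq:K}
K_\nu(0,0)=\int_Iu_0\,\d\xi=\langle Su_0,u_0\rangle>0 .
\end{equation}
The function $g=K_\nu(0,\cdot)^2$ belongs to $\A_\Delta$, since $\widehat g=u_0*u_0$ is supported in $[-\Delta,\Delta]$. It satisfies $g(0)=K_\nu(0,0)^2$ and $\Phi_\nu(g)=\|K_\nu(0,\cdot)\|_\nu^2=K_\nu(0,0)$. Hence $\mathbf C_\nu\le1/K_\nu(0,0)$. \qed

\section{Computing the Kernel at the Origin}\label{sec:computing}
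By \eqref{eq:K}, it suffices to solve $Su=1$ and integrate. As in \cite{CChM, DIR}, we do this by differentiating. Write $D=\d/\d\xi$, and note that $S$ maps smooth even functions on $I$ to smooth even functions.

\subsection{Proof of Theorem \ref{thm:k00} (i)}
Let $\omega=\sqrt{2c_2/c_1}$ and $v(\xi)=\cos\omega\xi$. Then $D^2Sv=c_1v''+2c_2v=0$, so the even function $Sv$ is constant. Evaluating at $\xi=\Delta/2$ gives
\[
Sv=c_1\cos\frac{\omega\Delta}2+\frac{c_2\Delta}2\int_Iv\,\d\xi,\qquad\text{where}\qquad\int_Iv\,\d\xi=\frac2\omega\sin\frac{\omega\Delta}2 .
\]
This constant is not zero, because $S$ is injective. Thus $u_0=v/Sv$ and $1/K_\nu(0,0)=Sv/\int_Iv\,\d\xi$, which is the stated value. \qed

\subsection{Proof of Theorem \ref{thm:k00} (ii)}
Let $L=D^2-c_3^2$. In the sense of distributions,
\[
L\big(|\xi|e^{-c_3|\xi|}\big)=2\boldsymbol\delta-2c_3e^{-c_3|\xi|},\qquad L\big(e^{-c_3|\xi|}\big)=-2c_3\boldsymbol\delta .
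\]
For smooth $u$ on $I$, it follows that
\begin{equation}\label{eq:LS}
LSu=c_1Lu+2c_2u-2c_2c_3\int_Ie^{-c_3|\xi-\alpha|}\,u(\alpha)\,\d\alpha,\qquad L^2Su=P(D)u .
\end{equation}
Put $v=t_1\cosh\eta_1\xi+t_2\cosh\eta_2\xi$ and $y=S(\kappa+v)-1$. Then $y$ is even and $L^2y=\kappa P(0)-c_3^4=0$. An even solution of this fourth-order equation has $y'(0)=y'''(0)=0$, so it vanishes identically if and only if $y(0)=(Ly)(0)=0$. By \eqref{eq:LS}, these two conditions are exactly \eqref{eq:system}.

By the same reasoning applied to $Sv$, any solution of the associated homogeneous system has $Sv=0$, and hence $v=0$. As a quadratic in $\eta^2$, the polynomial $P$ has discriminant $4c_2(c_2-4c_1c_3^2)\ne0$. So $\eta_1^2\ne\eta_2^2$, and $v=0$ forces $t_1=t_2=0$. Therefore \eqref{eq:system} has a unique solution, and for this solution $u_0=\kappa+v$. Integrating over $I$ gives the formula, where $\eta_j\ne0$ because $P(0)>0$.

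Finally, $S$ depends continuously on $c_3$ in operator norm, and so does $S^{-1}$. Hence $K_\nu(0,0)=\langle S^{-1}1,1\rangle$ is continuous in $c_3$. \qed

\end{document}
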